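\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newcommand\g{{\mathfrak g}}
\newcommand\cG{{\mathcal G}}
\newcommand\cF{{\mathcal F}}
\newcommand\cD{{\mathcal D}}
\newcommand\cL{{\mathcal L}}
\newcommand\cR{{\mathcal R}}
\newcommand\q{{\mathbf q}}
\newcommand\op[1]{\operatorname{#1}}

\begin{document}

\title{Dilating symmetries of closed Lorentzian CR-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The CR Lichnerowicz conjecture holds when the Levi form is definite and fails when both its indices exceed one. We study the remaining, Lorentzian, signature. We prove that a smooth closed Lorentzian CR-manifold of dimension at least 7 is flat if the flow of some symmetry distorts the contact form exponentially, for instance if the symmetry has a zero with nonzero divergence. Moreover, such a manifold is the quotient of a dense domain in the hyperquadric by a Kleinian group, and all torsion-free convex cocompact groups of infinite covolume occur. As a consequence, the local form of the conjecture holds for analytic Lorentzian CR-structures.
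\end{abstract}

\maketitle

\section*{Introduction and Main Result}

Let $(M,C,J)$ be a Levi-nondegenerate CR-manifold of hypersurface type, $\dim M=2n+1$. Its Levi form has Hermitian signature $(p,n-p)$ with $p\le n/2$, and the structure is called \emph{Lorentzian} if $p=1$. A symmetry $X$, that is, a vector field preserving $C$ and $J$, rescales every contact form: $L_X\theta=\delta_\theta\,\theta$. It is \emph{essential} if $\delta_\theta\not\equiv0$ for every choice of $\theta$. On a closed manifold we call $X$ \emph{dilating} if
$$
\inf_\theta\,\max_M|\delta_\theta|>0.
$$
This means that the flow distorts $\theta$ at an exponential rate along some orbit. At a zero of $X$ the value $\delta_\theta$ does not depend on $\theta$, so one zero with $\delta_\theta\ne0$ makes $X$ dilating.

The CR Lichnerowicz conjecture says that a closed CR-manifold with an essential symmetry is flat, i.e.\ its curvature $\kappa$ vanishes. For $p=0$ this is due to S.\,Webster \cite{W}, and by R.\,Schoen \cite{S} the manifold is then the round sphere. For every $p\ge2$ counterexamples were found by J.\,Case, S.\,Curry and V.\,Matveev \cite{CCM}, which leaves the Lorentzian signature.

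This case cannot be decided by a local argument. Indeed, B.\,Kruglikov's submaximally symmetric model \cite{K}
\begin{equation}\label{model}
\op{Im}z_{n+1}=\op{Im}(z_1\bar z_2)+|z_1|^4+\sum_{k=3}^n\pm|z_k|^2
\end{equation}
is nowhere flat, although the dilation with weights $(1,3,2,\dots,2,4)$ contracts it to a point.

The closest results concern Lorentzian conformal structures, and they assume analyticity. C.\,Frances and K.\,Melnick \cite{FM} proved the conformal conjecture in dimension 3. Together with S.\,Dumitrescu, V.\,Pecastaing and A.\,Zeghib \cite{DFMPZ} they proved its local form in all dimensions: on a closed non-flat analytic manifold every conformal field is locally inessential. These theorems do not apply here, because the Fefferman metric of a Lorentzian CR-structure has signature $(3,2n-1)$.

Our result holds in the smooth category and also describes the manifold. Let $Q\subset\C\PP^{n+1}$ be the Lorentzian hyperquadric.

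\begin{theorem}
Let $M$ be a closed connected smooth Lorentzian CR-manifold of CR-dimension $n>2$ with a dilating symmetry. Then $M$ is flat. Moreover $M=\Omega/\Gamma$, where $\Omega\subset Q$ is a dense simply connected domain and $\Gamma\subset PU(2,n)$ preserves a projective line in $Q$. On this line $\Gamma$ acts faithfully, as a Kleinian group with nonempty domain of discontinuity.

Every torsion-free convex cocompact subgroup of $SL(2,\C)$ with nonempty domain of discontinuity occurs in this way.
\end{theorem}

\begin{cor}
On a closed connected non-flat analytic Lorentzian CR-manifold of CR-dimension $n>2$, every symmetry preserves a contact form in a neighborhood of each point.
\end{cor}

We do not settle the whole conjecture: essential symmetries with subexponential distortion are not covered. For these the theorem is silent, and they preserve a contact form up to an arbitrarily small error.

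We compare automorphisms of $M$ with those of $Q$ along developments of curves. This method, the distinction between contraction to a point and to a line, and the use of subsets of codimension two go back to Frances \cite{F1,F2,F3}; see also \cite{CM}. The normal form in Section \ref{S2} is a CR counterpart of the plane waves arising from Lorentzian homotheties in \cite{A}. The main new steps are that such a wave inside a closed manifold is flat (Proposition \ref{P2}), and that flatness spreads from it to the whole manifold without analyticity (Propositions \ref{P3} and \ref{P4}).

\section{Proof: contraction to a point}\label{S1}

We first fix the model. Write $\C^{n+2}=V_+\oplus V_0\oplus V_-$ with $V_+=\langle e_1,e_2\rangle$, $V_-=\langle e_3,e_4\rangle$, and accordingly $q=(q_+,q_0,q_-)$. The quadric $Q$ is the projectivized null cone of
$$
\langle q,q\rangle=2\op{Re}\nu(q)+|q_0|^2,\qquad \nu(q)=q_1\bar q_4+q_2\bar q_3.
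$$
Thus $Q=G/P$, where $G=PU(2,n)$, $\g=\mathfrak{su}(2,n)$ and $P$ fixes $o=[e_1]$. Put
$$
d(a,b)=\op{diag}(e^a,e^b,1_{n-2},e^{-b},e^{-a}),\quad e^{aZ}=d(a,0),\quad e^{aE}=d(a,a).
$$
Then $Z$ is the grading element of the contact grading of $\g$. The eigenvalues of $\op{Ad}d(a,b)$ on $\g_-$ are $e^{-r}$ with $r=a-b,\,a,\,a+b,\,2a$.

The points of $Q$ orthogonal to a given point form a \emph{cone}, of real codimension 2. The complement of the cone of $[e_4]$ is $B=\{q_1\ne0\}=\exp(\g_-)o\simeq\R^{2n+1}$, so $Q$ is simply connected. As $a\to+\infty$, the maps $e^{aE}$ converge with all derivatives, with locally uniform error $O(e^{-a})$, to the projection
$$
z:Q\setminus\PP V_-\to\PP V_+,\qquad z(q)=[q_+].
$$
Let $R\subset G$ be the stabilizer of $V_-$, and let $L\subset R$ be the stabilizer of both $V_\pm$. The group $L$ is the product of $e^{\R E}$, $SL(V_+)$ and a compact group commuting with them.

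The CR-structure determines a regular Cartan connection $(\cG,\omega)$ of type $(G,P)$ \cite{CS}. It extends to a principal connection on $\pi:\cF=\cG\times_PG\to M$, and we call the points of $\cF$ \emph{frames}. The curvature is an equivariant function $\kappa:\cF\to\Lambda^2\g^*\otimes\g$.

The map $\q:\cF\to Q$, $\q(ug)=g^{-1}o$ for $u\in\cG$, identifies each horizontal space with a tangent space of $Q$, respecting the CR-structures. A piecewise smooth path $c$ in $Q$ \emph{lifts at} $u$ if $c=\q(u(t))$ for a horizontal curve with $u(0)=u$. In this case $c$ is the \emph{development} of $\pi(u(t))$. We use the following standard facts.

\begin{enumerate}
\item[(a)] A lift solves an ODE. So liftability is an open condition on $(u,c)$, and the lift is a locally Lipschitz function of $u$ and of $c\in W^{1,1}$. Sufficiently short paths lift at all frames of a given compact set.
\item[(b)] If an automorphism satisfies $f(u)=u'g$, then $\kappa(u')=g\cdot\kappa(u)$. A path $c$ lifts at $u$ if and only if $gc$ lifts at $u'$, and then $f(u(t))=u'(t)g$.
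\item[(c)] Symmetries $X$ correspond to equivariant functions $A:\cF\to\g$ whose horizontal derivative is $-\kappa(A,\cdot)$ \cite{C}. The function $A$ is invariant under the flow $\phi^t$ of $X$, and $d\q$ identifies $X$ with $A(u)\cdot\q(u)$. Over a zero of $X$ we have $\phi^t(u)=ue^{tA(u)}$.
\item[(d)] The automorphism group acts properly on $\cF$ \cite{Ko}.
\end{enumerate}

Let $\cD\subset Q$ be the complement of a real algebraic set of codimension at least 2. We call $\cD$ a \emph{flat domain} if, for some frame $u$ with $\q(u)\in\cD$, every path in $\cD$ starting at $\q(u)$ lifts at $u$, and $\kappa=0$ at the end of the lift. If a flat domain exists then $M$ is flat, by Lemma \ref{Ldense} of the Appendix.

\begin{prop}\label{P1}
Let $f_k(u)=u_kg_k$, where $f_k$ are automorphisms, the frames $u_k$ are bounded, and $g_k=h_k'd(a_k,b_k)h_k$ with $h_k,h_k'$ convergent, $b_k\ge0$ and $a_k-b_k\to\infty$. If $\q(u)$ is not orthogonal to the repelling point $\lim h_k^{-1}[e_4]$, then $M\simeq Q$.
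\end{prop}

\begin{proof}
Changing the frames and passing to a subsequence, we assume $h_k'=1$, $h_k\to1$, $u_k\to u_\infty$ and $q=\q(u)\in B$. For a path $c$ in $B$ starting at $q$, the length of $g_kc$ tends to 0. Hence $c$ lifts, and the end $u'$ of its lift satisfies $f_k(u')=u_k'g_k$ with $u_k'\to u_\infty$.

By Lemma \ref{Ldense} the endpoints of these lifts form an open dense set in the universal cover $\tilde M$, so this set meets all its deck translates. Thus every element of $\pi_1(M)$ is represented by a loop made of two such paths. The maps $f_k$ shrink this loop into a ball, so $M$ is simply connected. A closed simply connected flat manifold covers $Q$, and it remains to prove flatness.

Write $\q(u')=mo$ with $m\in\exp\g_-$, and let $d_k=d(a_k,b_k)$. Then $u'm\in\cG$, and
$$
g_km=(d_kmd_k^{-1})\,d_k\,(m^{-1}h_km),
$$
where the outer factors tend to 1. By (b), the tensor $\kappa(u'm)\in\Lambda^2\g_-^*\otimes\g$ has no weight component on which $d_k$ is unbounded. If $b_k$ is bounded, regularity gives $\kappa(u'm)=0$, so $B$ is a flat domain and we are done.

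In general, $d_k$ contracts each argument of $\kappa(u'm)$ at rate at least $a_k-b_k$. So the values lie in root spaces contracted at rate at least $2(a_k-b_k)-\op{const}$. This leaves only the rates $b,a,2b,a+b,2a$, whose root spaces make up the Lie algebra of the unipotent radical $N$ of $R$. This algebra is normalized by $m$. By Lemma \ref{Ldense} and the Ambrose--Singer theorem, the holonomy group at $u$ lies in $N$.

The group $N$ fixes $\PP V_-$ pointwise and preserves $z$. So the holonomy bundle defines a compact set $\Sigma=\{\q\in\PP V_-\}\subset M$, a continuous map $\q:\Sigma\to\PP V_-$, and a submersion $z\q:M\setminus\Sigma\to\PP V_+$.

We claim that $\Sigma\ne\emptyset$. Otherwise the component $F$ of the fiber of $z\q$ through $\pi(u)$ is compact. Paths in $F$ develop into $B$, so $\op{diam}f_k(F)\to0$. Let $v\in\PP V_-$ be the point orthogonal to $q$. The line through $q$ and $v$, with $v$ removed, lies in a fiber of $z$, so all paths in it lift to paths over $F$. On the $g_k$-image of this line take a geodesic arc of fixed small length that starts at $g_kq$ and avoids $g_kv$. Its lift at $u_k$ projects to a path in $f_k(F)$ with diameter bounded below. This is a contradiction.

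The set $\q(\Sigma)$ is closed in $\PP V_-$, and it is open by (a). So the holonomy bundle contains a frame $w$ with $\q(w)=[e_4]$. Let $Y\in\g_{-2}$ be given by $Ye_1=-ie_4$; it commutes with $N$ and with $\exp\g_-$. No root space is contracted at a rate as large as $2a_k+(a_k-b_k)-\op{const}$, so $\kappa(Y,\cdot)=0$ on the holonomy bundle. By (c), $Y$ defines a symmetry of $M$, and its flow acts on $w$ by $e^{tY}$.

The arc $c(s)=[e_4+is\,e_1]$, $0\le s\le\epsilon$, lifts at $w$, and $e^{tY}c(s)=c(s/(1+st))$. Hence the hypotheses of the proposition hold at the end of this lift, with $g_k=e^{kY}$. For this sequence $b_k=0$, and that case has been treated.
\end{proof}

\section{Proof: contraction to a line}\label{S2}

\begin{prop}\label{P2}
Let $\q(u)\in\PP V_+$, and let $f_k$ be automorphisms with
\begin{equation}\label{rec}
f_k(u)=u_ke^{a_kE},\qquad u_k\to u,\quad a_k\to+\infty.
\end{equation}
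Then $\pi(u)$ has a flat neighborhood $U$, which the development from $u$ identifies with $z^{-1}(D)$ for a disc $D\subset\PP V_+$.
\end{prop}

\begin{proof}
Acting by $L$ we assume $\q(u)=o$, so that $u,u_k\in\cG$.

\emph{Step 1: a normal form.}
Split $\g_-=\mathfrak l\oplus\mathfrak s$, where $\op{ad}E$ vanishes on $\mathfrak l\simeq\C$ and has eigenvalues $-1,-2$ on $\mathfrak s$. For $v\in\cG$ and $(\xi,\eta)\in\mathfrak l\oplus\mathfrak s$, let $\psi_v(\xi,\eta)$ be the image of $v$ under the time one flow of $\omega^{-1}(\xi)$ followed by that of $\omega^{-1}(\eta)$. With $\lambda_a(\xi,\eta)=(\xi,\op{Ad}(e^{aE})\eta)$ we have
$$
f_k\circ\psi_u=(\psi_{u_k}\circ\lambda_{a_k})\,e^{a_kE}.
$$
For large $k$ the maps $\pi\psi_{u_k}$ embed a fixed neighborhood of 0. Hence, for a small disc $D\subset\mathfrak l$, the map $\psi=\psi_u$ is defined on all of $D\times\mathfrak s$, and $\pi\psi$ identifies $D\times\mathfrak s$ with an open set $U\subset M$.

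The forms $\omega_k=\psi_{u_k}^*\omega$ converge smoothly to $\omega_0=\psi^*\omega$ near $D\times0$, and $\omega_0=\op{Ad}(e^{-a_kE})\lambda_{a_k}^*\omega_k$. Expand these forms by the weighted degree $j$ in $\eta,d\eta$ and by the eigenvalue $m$ of $\op{ad}E$. Then
$$
\omega_0^{j,m}=e^{-(j+m)a_k}\omega_k^{j,m},
$$
so $\omega_0^{j,m}=0$ unless $j+m=0$. The Taylor remainders of degree greater than 2 tend to 0 under the same rescaling. Therefore $\lambda_a^*\omega_0=\op{Ad}(e^{aE})\omega_0$ for all $a$.

Thus the $\lambda_a$ are automorphisms of $U$, and $\omega_0$ is polynomial in $\eta$ with values in the Lie algebra of $R$. In particular, the subbundle $\cR=\psi(D\times\mathfrak s)\cdot R$ is preserved by parallel transport over $U$. If $U$ is flat, it develops by $(\xi,\eta)\mapsto e^\xi e^\eta o$, as required. So suppose that $U$ is not flat.

\emph{Step 2: a pseudometric on $D$.}
Since $\kappa\circ\psi$ is polynomial in $\eta$, some derivative $\Phi=\Phi_r$ of the curvature (see Lemma \ref{Lpos}) is not identically zero on $\psi(D\times0)$. It takes values in a $G$-module $W$. Let $\bar W$ be the kernel of $E$ in $W$, and let $\bar\Phi:\cF\to\bar W$ be the corresponding component of $\Phi$. All norms are taken invariant under the standard maximal compact subgroup.

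We have $\Phi\psi\lambda_a=e^{aE}\cdot\Phi\psi$. Letting $a\to+\infty$ shows that $\Phi$ has only nonpositive $E$-weights on $\cR$, and that $\bar\Phi(\psi(\xi,\eta))=\Phi(\psi(\xi,0))$. So on $\cR$ both $\bar\Phi$ and $z\q$ are invariant under $N$ and $e^{\R E}$, and equivariant under $L$.

On $\bar W$ the element $Z$ acts as $\frac12\op{diag}(1,-1)\in\mathfrak{sl}(V_+)$. Let $\bar W_o$ be the sum of its positive eigenspaces, and put $\bar W_{go}=g\bar W_o$ for $g\in L$. Then
\begin{equation}\label{flag}
\bar\Phi(v)\in\bar W_{z\q(v)}\ \text{ for }v\in\cR,\qquad
\bar W_\zeta\cap\bar W_{\zeta'}=0\ \text{ for }\zeta\ne\zeta'.
\end{equation}
The first claim follows from Lemma \ref{Lpos}. It suffices to check the second for $[e_1]$ and $[e_2]$, where the two spaces are the positive and negative parts of $\bar W$.

Let $i\ge1$ be the least $Z$-weight occurring in $\bar\Phi(\psi(\xi,0))$, $\xi\in D$, and let $\varphi(\xi)^i$ be the norm of this component. The $\mathfrak l$-component $\omega_0^{\mathfrak l}$ of $\omega_0$ is the pullback of a coframe on $D$. For every horizontal vector $\tau$ at $v\in\cR$,
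\begin{equation}\label{est}
\varphi\cdot|\omega_0^{\mathfrak l}(\pi_*\tau)|\le|\bar\Phi(v)|^{1/i}\,|d(z\q)\tau|.
\end{equation}
Indeed, at $v=\psi(\xi,\eta)$ this is an equality if $\bar\Phi$ is replaced by its component of weight $i$. An element of $SL(V_+)$ fixing $o$ multiplies that component and $|d(z\q)\tau|^i$ by factors of reciprocal moduli. The maximal compact subgroup of $L$ does not change the right-hand side of \eqref{est}. By the Iwasawa decomposition this covers all $v\in\cR$.

\emph{Step 3: paths that stay in $U$.}
Fix $\xi_0$ with $\varphi(\xi_0)>0$. We claim that for small $\epsilon>0$ the following holds. If a path $c$ in $Q\setminus\PP V_-$ lifts at a frame $v\in\cR$ over $\{\xi_0\}\times\mathfrak s$, and along the lift
\begin{equation}\label{short}
\int|\bar\Phi|^{1/i}\,|d(zc)|<\epsilon,
\end{equation}
then the lift stays over $U$, and its projection to $D$ has length $O(\epsilon)$.

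The length bound follows from \eqref{est} up to the first exit time $t_0$, if there is one. As $a\to+\infty$, the frames $\lambda_a(v)e^{-aE}$ converge to a frame $\bar v$ over $(\xi_0,0)$, and $e^{aE}c\to zc$. So $zc$ is the development from $\bar v$ of the projected path in $D\times0$. That path is short, hence $zc$ lifts at $\bar v$ over $U$ on the closed interval $[0,t_0]$. By (a) the same holds for $e^{aE}c$ at $\lambda_a(v)e^{-aE}$ when $a$ is large. Applying $\lambda_{-a}$, we see that the lift of $c$ is still over $U$ at time $t_0$. This proves the claim.

\emph{Step 4: compactness.}
Let $\eta_j\to\infty$ in $\mathfrak s$. Since $\cF/R$ is compact, after passing to a subsequence there are $g_j\in R$ such that the frames $v_j=\psi(\xi_0,\eta_j)g_j$ converge to a frame $v$. Clearly $\pi(v)\notin U$. If $\q(v)\notin\PP V_-$, a short path from $\pi(v_j)$ to $\pi(v)$ contradicts Step 3. So $\q(v)\in\PP V_-$.

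For any $\zeta_j\in\PP V_+$ there are paths $c_j$ in $Q\setminus\PP V_-$ starting at $\q(v_j)$ with three properties: their lengths tend to 0; the path $zc_j$ ends at $\zeta_j$; and each subarc of $zc_j$ has length at most a fixed multiple of its diameter. Indeed, $z$ maps every neighborhood of $\q(v)$ onto $\PP V_+$. In Heisenberg coordinates centered at $\q(v)$ the line $\PP V_-$ is a 2-plane of codimension at least 3, so we may take for $c_j$ a broken line with two segments. Then $zc_j$ consists of two real rational arcs of bounded degree, and the Cauchy--Crofton formula gives the last property. The lifts of $c_j$ at $v_j$ converge uniformly to $v$.

First take $\zeta_j$ antipodal to $z\q(v_j)$, and stop $c_j$ when $zc_j$ has moved a fixed small distance. By Step 3 the lift ends in $\cR$. Applying \eqref{flag} at both ends and passing to the limit, we get $\bar\Phi(v)=0$.

Now take $\zeta_j=z(g_j^{-1}[e_2])$. Since $\bar\Phi(v)=0$, the integral \eqref{short} over the whole of $c_j$ tends to 0. So the lift stays over $U$, and the length of its projection to $D$ tends to 0. But the development of this projection from $\psi(\xi_0,0)$ is $z(g_jc_j)$, which joins $[e_1]$ to $[e_2]$. This contradiction shows that $U$ is flat.
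\end{proof}

\section{Proof: regular orbits}\label{S3}

From now on $X$ is a dilating symmetry and $\delta=\delta_\theta$. (A global contact form exists, since for $n>2$ the sign of the Levi form co-orients $C$.) The average $\frac1T\int_0^T\delta\circ\phi^t\,dt$ equals $\delta_{\theta'}$ for
$$
\theta'=e^f\theta,\qquad f=\frac1T\int_0^T(T-t)\,\delta\circ\phi^t\,dt.
$$
If $\delta$ had zero mean for all invariant probability measures, these averages would tend to 0 uniformly. So there is an ergodic measure $\mu$ with $\int\delta\,d\mu\ne0$. Changing the sign of $X$, we write $\int\delta\,d\mu=-2\alpha<0$. Either $X\ne0$ almost everywhere, or $\mu$ is supported at a zero of $X$. In this section we treat the first case.

\begin{prop}\label{P3}
If $X\ne0$ $\mu$-almost everywhere, then \eqref{rec} holds for some $u\in\cG$ and $f_k=\phi^{t_k}$. Moreover $z^{-1}(\PP V_+\setminus S)$ is a flat domain at $u$, where $S$ consists of one or two points.
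\end{prop}

\begin{proof}
In a bounded measurable section of $\cG$ the map $\phi^1$ is given by a bounded cocycle with values in $P$, which we lift to $U(2,n)$. Apply the two-sided Oseledets theorem to its action on $\C^{n+2}$. Two Oseledets spaces are orthogonal unless their exponents are opposite. So the sums $V^u$ and $V^s$ of the spaces with positive and with negative exponents are isotropic and dual to each other.

The invariant line $\C e_1$ has exponent $\alpha$. The bounded invariant operator $A$ preserves the Oseledets spaces, and $Ae_1\notin\C e_1$ because $X\ne0$. Hence $V^u=\langle e_1,Ae_1\rangle$.

Choose a new measurable section of $\cG$ in which $V^u=V_+$, $V^s=V_-$ and $Ae_1=e_2$. The cocycle is then scalar on $V_+$, so it takes values in $e^{\R E}\times U(n-2)$. Poincar\'e recurrence for the resulting compact $U(n-2)$-extension of $\mu$ gives a frame $u$ with $\phi^{t_k}(u)=u_ke^{a_kE}$, $u_k\to u$ and $t_k\to\infty$. The factor by which $\phi^{t_k}$ multiplies $\theta$ at $\pi(u)$ is comparable to $e^{-2a_k}$, so $a_k\to+\infty$. This is \eqref{rec}.

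Let $c$ be a path in $\PP V_+$ that lifts at $u$. It is fixed by $e^{a_kE}$, so by (a) and (b) the relation \eqref{rec} holds at every frame of the lift. By Proposition \ref{P2} the manifold is flat near the projection of the lift, and by (c) the function $A$ is constant along the lift.

Let $S$ be the set of fixed points of $A(u)$ in $\PP V_+$. For a path $c$ in $\PP V_+\setminus S$ starting at $o$, the velocity $\dot c$ is a bounded complex multiple of $A(u)\cdot c$. So, as long as the lift exists, its velocity in $M$ is a bounded combination of $X$ and $JX$. As $M$ is compact, the whole path lifts.

Finally, let $c$ be a path in $z^{-1}(\PP V_+\setminus S)$ starting at $o$. Then $e^{a_kE}c\to zc$. Hence $c$ lifts at $u$, and for large $k$ the map $\phi^{t_k}$ sends its endpoint into a flat open set. The complement of $z^{-1}(\PP V_+\setminus S)$ is the union of one or two cones, so this set is a flat domain.
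\end{proof}

\section{Proof: singular points}\label{S4}

Let $X(x)=0$ and $\delta(x)=-2\alpha<0$, and let $u\in\cG$ lie over $x$. Then $e_1$ is an eigenvector of $A=A(u)$, and its eigenvalue has real part $\alpha$. No sequence $\phi^{t_k}$ with $|t_k|\to\infty$ converges.

Now let $V^u$ and $V^s$ denote the sums of the generalized eigenspaces of $A$ with positive and with negative real parts. They are isotropic and dual. If $\dim V^u=2$, choose $u$ so that $V^u=V_+$ and $V^s=V_-$, and let $\beta$ be the real part of the second eigenvalue on $V_+$. If $\dim V^u=1$, put $\beta=0$.

\begin{lem}\label{Lcases}
Unless $\beta=\alpha$ and $A$ is scalar on $V_+$, either $M\simeq Q$ or Proposition \ref{P3} applies to one of $\pm X$ and a suitable measure.
\end{lem}

\begin{proof}
If $\beta<\alpha$, Proposition \ref{P1} applies at $u$ to a subsequence of $g_k=e^{kA}$.

Let $\beta=\alpha$ and let $A|_{V_+}$ be a Jordan block, normalized so that $Ae_2=\lambda e_2+e_1$. The arc $c(s)=[e_1+se_2]$, $0\le s\le\epsilon$, satisfies $e^{tA}c(s)=c(s/(1+st))$. The two largest singular values of $e^{tA}$ are comparable to $t^{\pm1}e^{\alpha t}$, and the repelling point is $[e_3]$. So Proposition \ref{P1} applies at the end of the lift of $c$.

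Let $\beta=\alpha$ and let $A|_{V_+}$ be diagonalizable but not scalar. Then $A-\alpha E$ generates a relatively compact group, so \eqref{rec} holds. By Proposition \ref{P2}, near $x$ the field $X$ is the model field $A$. It has small circles in $\PP V_+$ as closed orbits, and the mean of $\delta$ over them is $-2\alpha$.

Finally let $\beta>\alpha$. Let $K\subset M$ be the set of points at which $A$ has the same characteristic polynomial as at $x$ and $\q\in\PP V^u$. It is compact and invariant. Over $K$ the plane $V^u$ is the sum of two continuous eigenlines $V^\alpha$ and $V^\beta$. If $\q=V^\beta$ at some point, that point is a zero of the first kind considered above, and $M\simeq Q$.

Otherwise $\q$ is the graph of an invariant section $\rho$ of $\op{Hom}(V^\alpha,V^\beta)$. Its zero set $K_0$ consists of zeros of $X$, and near $K_0$ the map $\phi^1$ multiplies $|\rho|$ by a factor close to $e^{\beta-\alpha}>1$. So the $\omega$-limit set of a point of $K\setminus K_0$ is disjoint from $K_0$.

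Such a point exists. Indeed, the end $u'$ of the lift of a short arc in $\PP V_+$ satisfies $\phi^{-t}(u')=u_te^{-tA}$ with $u_t\to u$. So $A(u')$ has the right characteristic polynomial, and
$$
V^u(u')=\lim_{t\to+\infty}e^{tA}V^u(u_t)=V_+.
$$
Thus $\pi(u')\in K$, and this point is not fixed by the flow. Let $K'$ be its $\omega$-limit set, which is compact and connected.

Over $K'$ the frames with $V^\alpha=\C e_1$, $V^\beta=\C e_2$, $V^s=V_-$ and $\q=[e_1+e_2]$ form an invariant bundle with group $e^{\R E}\times U(n-2)$. A reduction to the compact factor gives a continuous real cocycle $a(t,y)$, and $-2a(t,y)$ differs from $\int_0^t\delta(\phi^sy)\,ds$ by a bounded amount. By (d), for some $t$ the function $a(t,\cdot)$ has no zeros on $K'$, so it has constant sign. Hence $\delta$ has nonzero mean for every ergodic measure on $K'$.
\end{proof}

In the remaining case $X$ has an attracting curve of zeros. Its basin need not be dense, as the examples of Section \ref{S5} with Fuchsian $\Gamma$ show. So we use the backward flow to get beyond the basin.

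\begin{prop}\label{P4}
If $\beta=\alpha$ and $A$ is scalar on $V_+$, then either $M\simeq Q$, or one of the sets $\{\nu\ne0\}$ and $\{q_1q_3\ne0\}$ is a flat domain.
\end{prop}

\begin{proof}
Again \eqref{rec} holds, and Proposition \ref{P2} gives a flat open set $U=z^{-1}(D)$ on which $X$ is the model field $A$. It is invariant, and every forward orbit in $U$ converges to a point of $D$. Let $\sigma:U\to\cF$ be the horizontal section through $u$.

Over the compact closure $\bar U$ the characteristic polynomial of $A$ is constant. So the frames over $\bar U$ with $V^u=V_+$ and $V^s=V_-$ form a closed invariant $L$-bundle $\cL$, which contains $\sigma(U)$. On $\cL$ the operators $A|_{V_\pm}$ are constant scalars with real parts $\pm\alpha$.

Fix a continuous reduction of $\cL$ to the maximal compact subgroup of $L$. For $y\in U$ write $\phi^{-t}(\sigma(y))=u_t(y)g_t(y)$, with $u_t(y)$ in this reduction and $g_t(y)\in L$. The function
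$$
\Delta_t(y)=\bigl|\det g_t(y)|_{V_+}\bigr|
$$
is continuous in $y$, and $\Delta_t(x)\to0$ as $t\to+\infty$.

\emph{Case 1: $\Delta_t(y)\to0$ for all $y\in U$.}
For $q$ with $\nu(q)\ne0$ put $v=\bar q_3e_1-\bar q_4e_2$, so that $v\perp q$. The affine lines $q+\C v$ foliate $\{\nu\ne0\}$, and $z$ maps such a line bijectively onto $\PP V_+\setminus[v]$.

Let $q\in U$ with $\nu(q)\ne0$, and write $g_t=g_t(q)$. Then $|g_tv|=\Delta_t\,|g_tq_-|$. So for a path $c$ in the line $q+\C v$ starting at $q$, the length of $g_tc$ is $O(\Delta_t)$. Hence $c$ lifts at $\sigma(q)$.

We claim that $\kappa=0$ along this lift, unless $M\simeq Q$. Let $e^{s_1}\ge e^{s_2}$ be the singular values of $g_t|_{V_+}$. Then $\Delta_t=e^{s_1+s_2}$, and $\|g_t\|=e^{-s_2}$ for large $t$. If $s_1\le0$ along a sequence $t_k\to\infty$, then $\Delta_{t_k}\le\|g_{t_k}\|^{-1}$, and the claim follows from Lemma \ref{Lflat}.

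Otherwise $g_t$ has the form in Proposition \ref{P1}, with $a=-s_2$, $b=s_1$ and $a-b\to\infty$. Take a sequence $g_k=g_{t_k}$ whose most contracted lines $[v_k]\in\PP V_+$ converge. If the limit is not orthogonal to $q$, then $M\simeq Q$. If it is orthogonal to $q$, it equals $[v]$. In that case let $\xi_k\to\xi$ be nilpotent elements of $\mathfrak{sl}(V_+)\subset\g$ of unit norm with $\xi_kV_+=\C v_k$. Then
$$
\|\op{Ad}(g_k)\xi_k\|=e^{s_2-s_1}\le\|g_k\|^{-1}.
$$
We have $\xi q_-=0$, and $\xi q_+\ne0$ because $\nu(q)\ne0$. So $c=e^{s\xi}q$ for a path $s$ in $\C$. The paths $c_k=e^{s\xi_k}q$ converge to $c$, and the length of $g_kc_k$ is $O(\|g_k\|^{-1})$. The claim again follows from Lemma \ref{Lflat}.

Now let $c(\tau)$ be any path in $\{\nu\ne0\}$ starting in $U$. Choose a path $c^0(\tau)$ in $U$ with the same initial point, such that $c^0(\tau)$ and $c(\tau)$ lie on the same line. This only requires a path in $D$ avoiding the moving point $[v(\tau)]$. Lift the segment from $c^0(\tau)$ to $c(\tau)$ at $\sigma(c^0(\tau))$. The initial frames form a horizontal curve, and $\kappa$ vanishes along all these lifts. By the structure equation the final frames also form a horizontal curve, and it is the lift of $c$.

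On the set $\{\nu=0\}\subset Q$ we have $q_0=0$, so this set has dimension 4 and codimension $2n-3\ge3$. Thus $\{\nu\ne0\}$ is a flat domain.

\emph{Case 2: $\Delta_{t_k}(y)\ge\op{const}>0$ for some $y\in U$ and $t_k\to\infty$.}
On a fixed path from $x$ to $y$ in $U$ there are points $y_k$ at which $\Delta_{t_k}$ equals this constant. By (d) the elements $g_{t_k}(y_k)$ tend to infinity. After passing to a subsequence,
$$
g_{t_k}(y_k)=h_k'd_kh_k,\qquad d_k=d(a_k,-a_k),\quad a_k\to+\infty,
$$
with $y_k$ and $h_k,h_k'\in L$ convergent. So $\phi^{-t_k}(w_k)=w_k'd_k$, where $w_k=\sigma(y_k)h_k^{-1}\to w$ and $w_k'\to w'$ in $\cL$, and $\pi(w)\in U$.

Put $\ell^+=\PP\langle e_1,e_3\rangle$ and $\ell^-=\PP\langle e_2,e_4\rangle$. Off $\ell^-$ the maps $d_k$ converge to the projection $z'(q)=[q_1e_1+q_3e_3]$ onto $\ell^+$. Off $\ell^+$ their inverses converge to the similar projection onto $\ell^-$.

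We claim that $\q(w)\notin\ell^-$. Suppose the contrary. We may then assume $\q(w')\notin\ell^+$. Indeed, if $\q(w')\in\ell^+$, move $w_k'$ along the lift of the arc $d(-s,s)\q(w_k')$, $s\ge0$, for a fixed small length. The corresponding arc $d(-s,s)\q(w_k)$ has length tending to 0, so $w$ does not change.

Now by (a) and (b) the forward maps $\phi^{t_k}$ converge near $\pi(w')$ to a submersion onto a curve in $U$, which develops from $w$ to an open piece of $\ell^-$. The line $\ell^-$ meets $\PP V_+$ in only one point. So some forward orbit accumulates at a point of $U\setminus D$, which is impossible. This proves the claim.

Moving $w_k$ along short paths, we can thus assume that $\q(w_k)=q^*$ is a fixed point of $\cD=\{q_1q_3\ne0\}$. The affine line
$$
q^*+\C(\bar q_1^*e_3-\bar q_2^*e_4)
$$
lies in a fiber of $z$, so all paths in it lift at $w_k$, inside $\cL$ and over $U$. The projection $z'$ maps this line bijectively onto $\ell^+\setminus[e_3]$.

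Given a path $c$ in $\cD$ starting at $q^*$, let $c'$ be the path in this line with $z'c'=z'c$. As long as the lift of $z'c$ at $w'$ exists, it is the limit of the lifts of $d_kc'$ at $w_k'$, so it lies in $\cL$. There $A$ acts on $\ell^+$ as a fixed vector field with zeros $[e_1]$ and $[e_3]$, which $z'c$ avoids. As in Proposition \ref{P3}, the velocity in $M$ is a bounded combination of $X$ and $JX$, and the whole path $z'c$ lifts.

Lifting $c$ at $w$ amounts to lifting certain paths $c_k\to c$ at $w_k$: prepend the development of a short path from $\pi(w_k)$ to $\pi(w)$, and translate $c$ by an element of $G$ tending to 1. Since $d_kc_k\to z'c$, the path $c$ lifts at $w$.

Finally, $d_kc$ and $d_kc'$ differ by $O(e^{-a_k})$ in $C^1$, and so do the ends of their lifts at $w_k'$. The second end lies over $U$. By Lemma \ref{Lflat}, $\kappa$ vanishes at the end of the lift of $c$ at $w$. Thus $\cD$ is a flat domain.
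\end{proof}

All cases have now been considered, and $M$ is flat.

\section{Proof: uniformization and realization}\label{S5}

We may assume $M\not\simeq Q$. Then Proposition \ref{P3} or \ref{P4} provides a flat domain $\cD$. All paths in $\cD$ lift, so the developing map $\op{dev}:\tilde M\to Q$ is a covering over $\cD$. The set $\op{dev}^{-1}(\cD)$ is connected and dense, because its complement has codimension at least 2.

This covering is trivial. The set $\{\nu\ne0\}$ and the complement of one cone are simply connected. If $\cD\simeq\C^*\times\R^{2n-1}$ is the complement of two cones, then $\pi_1(\cD)$ is generated by a small loop around either cone, so it is enough that $\op{dev}(\tilde M)$ meets one of them. If it did not, every path in $M$ would develop into $\cD$. The Jacobians of the automorphisms used to construct $\cD$ would then tend to 0 uniformly on $M$, which is impossible.

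Thus the local diffeomorphism $\op{dev}$ is injective over the dense set $\cD$, hence everywhere. So $M=\Omega/\Gamma$ with $\Omega=\op{dev}(\tilde M)\supset\cD$.

Next we show that $\Gamma$ preserves $\PP V_+$. In the case of Proposition \ref{P4} this holds because $\Gamma$ commutes with $A$. In the case of Proposition \ref{P3}, by \eqref{rec} the maps $f_k$ lift to elements $F_k=\epsilon_ke^{a_kE}$ normalizing $\Gamma$, with $\epsilon_k\to1$. For $\gamma\in\Gamma$ and $q\in\cD\cap\gamma^{-1}\cD$, both $F_kq$ and $F_k\gamma q$ converge in $\Omega$. By proper discontinuity, $F_k\gamma F_k^{-1}$ takes finitely many values.

As $\Gamma$ is finitely generated, along a subsequence all $F_k$ induce the same automorphism of $\Gamma$. Then the elements $F_kF_j^{-1}$ commute with $\Gamma$. For fixed $j$ they converge projectively to a linear map with image $V_+$, so $\Gamma$ preserves $V_+$.

In both cases $\Gamma$ acts freely and properly discontinuously on the nonempty open subset $\Omega\cap\PP V_+$ of the line $\PP V_+$. This proves the first part of the theorem. The examples for the second part are of the kind considered in \cite{F4,GW}.

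\begin{lem}
Let $\Gamma\subset SL(V_+)\subset G$ be torsion-free and convex cocompact, with limit set $\Lambda\ne\PP V_+$. Then there is a dense simply connected domain $\Omega\subset Q$ such that $\Omega/\Gamma$ is a closed manifold on which $E$ is a dilating symmetry.
\end{lem}

\begin{proof}
View the compactified hyperbolic space $H^3\cup\PP V_+$ as the set of nonzero nonnegative Hermitian $2\times2$ matrices up to scale. With $v=\bar q_3e_1-\bar q_4e_2$, the map
$$
Q\to H^3\cup\PP V_+,\qquad q\mapsto[\,q_+q_+^*+vv^*\,]
$$
is continuous and $SL(V_+)$-equivariant. The preimage of $H^3$ is $\{\nu\ne0\}$. Let $\Omega$ be the complement of the preimage of $\Lambda$. It is dense and simply connected, since $Q\setminus\Omega\subset\{\nu=0\}$.

The group $\Gamma$ acts freely, properly and cocompactly on $(H^3\cup\PP V_+)\setminus\Lambda$. As $Q$ is compact, it does so on $\Omega$ as well. The field $E$ commutes with $\Gamma$ and vanishes on $\PP V_+\setminus\Lambda$, where $\delta=-2$.
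\end{proof}

This completes the proof of the theorem.

\begin{proof}[Proof of the Corollary]
Near a point where $X\ne0$, an invariant contact form is obtained by transport from a transversal. At a zero of $X$ the theorem gives $\delta=0$. By V.\,Ezhov's theorem (see \cite{E,EI}), the stability group of a non-spherical analytic Lorentzian hypersurface acts linearly in suitable Chern--Moser normal coordinates. Its identity component consists of maps $(z,w)\mapsto(\lambda Tz,\lambda^2w)$ with $T$ pseudo-unitary and $\lambda>0$. For the flow of $X$ we have $\lambda=1$. So the flow preserves the normal form defining function $r$, and hence the contact form $i\,\partial r|_M$.
\end{proof}

\section{Concluding remarks}

The proof of the theorem uses only the regularity of the Cartan connection, so the theorem also holds for partially integrable structures. The assumption $n>2$ is needed in Case 1 of Proposition \ref{P4}, because for $n=2$ the set $\{\nu=0\}$ is a hypersurface. In that dimension the argument still produces a flat open subset (on a double cover, if $C$ is not co-orientable), so the corollary remains true.

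The restriction on the signature is necessary. If $p\ge2$, write the terms of \eqref{model} containing $z_3,z_4$ as $\op{Im}(z_3\bar z_4)$. Following the method of \cite{CCM}, remove the origin and divide by one dilation with weights $(1,3,2,\dots,2,4)$. The quotient is closed and nowhere flat. The field with weights $(1,3,0,4,2,\dots,2,4)$ descends to it and vanishes on the $z_3$-axis, where $\delta=4$.

What remains of the conjecture for vector fields is a cohomological problem. On a closed non-flat Lorentzian CR-manifold with $n>2$, the theorem says that $Xf=-\delta_\theta$ can be solved up to an arbitrarily small uniform error. The conjecture asks for an exact solution.

\appendix
\section{Three facts on Cartan connections}

\begin{lem}\label{Ldense}
Let $\cD\subset Q$ be the complement of a real algebraic set of codimension at least 2, and let $\q(u)\in\cD$. Then the ends of the lifts at $u$ of the liftable paths in $\cD$ are dense in the holonomy bundle of $u$. Their projections are dense in $M$ and in $\tilde M$.
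\end{lem}

\begin{proof}
Take any horizontal curve starting at $u$. By general position, its image under $\q$ can be moved into $\cD$ by a $C^1$-small perturbation fixing the initial point. By (a) the new path lifts, and its lift is close to the given curve.
\end{proof}

Below $\|g\|$ denotes the operator norm of a representative of $g$ in $U(2,n)$, so that $\|g^{-1}\|=\|g\|$.

\begin{lem}\label{Lflat}
Let $f_k(w_k)=w_k'g_k$, where $f_k$ are automorphisms, $w_k\to w$, the frames $w_k'$ are bounded, and $\|g_k\|\to\infty$. If the distance from $\pi(w_k')$ to a flat open set is $O(\|g_k\|^{-1})$, then $\kappa(w)=0$.
\end{lem}

\begin{proof}
By Taylor's formula, $|\kappa(w_k')|=O(\|g_k\|^{-m})$ for every $m$. Since $\kappa(w_k)=g_k^{-1}\cdot\kappa(w_k')$ and the action of $g_k^{-1}$ is bounded by a fixed power of $\|g_k\|$, we get $\kappa(w_k)\to0$.
\end{proof}

Define functions on $\cG$ by $\Phi_0=\kappa$ and $\Phi_{r+1}(\xi)=\omega^{-1}(\xi)\Phi_r$ for $\xi\in\g$. The function $\Phi_r$ is $P$-equivariant with values in the $G$-module $(\g^*)^{\otimes r}\otimes\Lambda^2\g^*\otimes\g$. So it extends equivariantly to $\cF$, and it is invariant under local automorphisms.

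\begin{lem}\label{Lpos}
On $\cG$ all $Z$-weights of $\Phi_r$ are positive.
\end{lem}

\begin{proof}
For $r=0$ this is regularity. Assume it for $\Phi_r$, and let $\xi\in\g_j$, so that the dual covector has weight $-j$. If $j<0$, then $\Phi_{r+1}(\xi)$ has positive weights, being a derivative of $\Phi_r$. If $j\ge0$, then $\Phi_{r+1}(\xi)=-\xi\cdot\Phi_r$ has weights greater than $j$. In both cases the total weight is positive.
\end{proof}

\end{document}
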